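\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\n}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\lev}{\mathfrak l}
\newcommand{\U}{\mathrm U}\newcommand{\Uh}{\overline{\mathrm U}(\mathfrak h)}
\newcommand{\DR}{\mathrm{DR}}\newcommand{\A}{\mathcal A}\newcommand{\F}{\mathrm F}
\newcommand{\q}{\check{\mathrm q}}\newcommand{\sy}{\acute\sigma}
\newcommand{\R}{\mathsf R}\newcommand{\HH}{\mathsf H}\newcommand{\II}{\mathsf I}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\pr}{\operatorname{pr}}
\newcommand{\br}[2]{[\![#1,#2]\!]}\newcommand{\fo}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\varepsilon}\newcommand{\zb}{\bar z}

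\title{Structure Constants of Diagonal Reduction\\ Algebras of Arbitrary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every complex reductive Lie algebra $\g$, the exceptional types included, we give a complete list of defining relations, with explicit structure constants, for the reduction algebra of the diagonal embedding $\g\subset\g\oplus\g$. The same constants yield a presentation for the diagonal embedding into any number of copies of $\g$.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

This paper extends the main theorem of Khoroshkin and Ogievetsky \cite{KO3} from $\gl_n$ to all reductive Lie algebras, and from two tensor factors to any number of them.

Let $\g$ be a complex reductive Lie algebra with Cartan subalgebra $\h$. The diagonal reduction algebra $\DR(\g)$ is the localized algebra of operators on highest weight vectors in tensor products of two $\g$-modules. It is generated over a localization $\Uh$ of $\U(\h)$ by a copy of $\g$, and it is defined by quadratic ordering relations \cite{Zh,KO2}. These relations are governed by the exchange matrix \cite{EV} of the adjoint representation, see \cite{K,KS}. For a given $\g$ one can find this matrix by expanding the extremal projector \cite{AST}, or solving the recurrence of Arnaudon, Buffenoir, Ragoucy and Roche \cite{ABRR}, and then inverting the result. The problem is to replace this procedure by formulas.

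For $\gl_n$ the problem was solved in \cite{KO2,KO3}. The answer was recast in \cite{KO4} as a reflection equation, shown there to be complete over the field of fractions of $\U(\h)$. Hartwig and Williams \cite{HW} treated the superalgebra $\mathfrak{osp}(1|2)$. Recently Baker \cite{B} obtained the homogeneous ordering relations for $\mathfrak{sp}_{2n}$ from those of a smaller reduction algebra. We know of no complete list for a classical series other than $A$, or for an exceptional Lie algebra.

Our main result, Theorem~\ref{main}, is such a list for every $\g$. It consists of four families of relations, written uniformly in terms of the root system. As in \cite{KO3}, it is complete over the ring $\Uh$ itself. The coefficients are assembled from products of rank one factors over positive roots and from ordered products of deformed reflections of $\h$. Theorem~\ref{many} gives the presentation for $N$ tensor factors. Like the relations of \cite{KO3}, ours are not solved for the unordered monomials, and we do not remove repetitions from the list.

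The derivation in \cite{KO3} rests on stabilization in $n$, which is unavailable for exceptional algebras. We use instead a linear equation between the flip of two tensor factors and a Casimir operator which is diagonal on products of generators. Such equations produce the seminormal forms for symmetric groups \cite{OV} and Brauer algebras \cite{N}. For a general representation the right hand side of the equation contains the unknown flip. Our observation is that for the adjoint representation the Jacobi identity removes it. The exchange matrix is then expressed, apart from some diagonal blocks, through the Lie bracket and the invariant form. We compute these data in a convenient Weyl chamber and transport them, following \cite{KO3}, by the Zhelobenko automorphisms.

\section{Notation}

The diagonal reduction algebra of a direct sum is the tensor product of those of the summands, and for an abelian Lie algebra it is a polynomial ring. We therefore assume that $\g=\n_-+\h+\n_+$ is simple, of rank $r$.

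Let $\Delta$ be the root system, $\theta$ the highest root and $\rho$ the half-sum of positive roots. Let $W$ be the Weyl group, with simple reflections $\sigma_i$ and longest element $w_0$. We write $\mu\leq\nu$ if $\nu-\mu$ is a sum of positive roots, and $V[\mu]$ for a weight space of $V$. The invariant form is normalized by $(\theta,\theta)=2$ and identifies $\h$ with $\h^*$. Roots of square length $2$ are called long. Fix an orthonormal basis $h_1,\dots,h_r$ of $\h$ and root vectors with $(e_\alpha,e_{-\alpha})=1$, so that $[e_\alpha,e_{-\alpha}]=\alpha$.

An element $h\in\h\subset\U(\h)$ is regarded as the function $(h,\lambda-\rho)$ of $\lambda\in\h^*$. Put $\lambda_\alpha=(\lambda,\alpha^\vee)$. The ring $\Uh$ is obtained from $\U(\h)$ by inverting all $\lambda_\alpha+k$ with $\alpha\in\Delta$, $k\in\mathbb Z$. For $f\in\Uh$ and weights $\mu,\nu$ set
\[
f[\mu](\lambda)=f(\lambda+\mu),\qquad c(\nu)=(\lambda,\nu)+\tfrac12(\nu,\nu).
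\]

Let $T_\delta=\ad e_{-\delta}\otimes\ad e_\delta$. Suppose that $\mu$, $\delta$, $\mu+\delta$ are roots and $(\mu+\delta,\delta)=1$. Then $\mu+2\delta$ is too long to be a root, so $\ad e_\delta\ad e_{-\delta}$ fixes $e_{\mu+\delta}$. Together with the invariance of the form this gives
\begin{equation}\label{one}
[e_{-\delta},[e_\delta,e_\mu]]=e_\mu,\qquad
T_\delta(e_{-\mu}\otimes e_\mu)=-e_{-\mu-\delta}\otimes e_{\mu+\delta}.
\end{equation}

If there are two root lengths, let $\nu_0$ be the highest short root. The roots $\geq\nu_0$ form a chain $\nu_0<\nu_1<\dots<\nu_m=\theta$. In the usual coordinates it is
\[
\begin{array}{ll}
\ve_1,\ \ve_1+\ve_r,\ \dots,\ \ve_1+\ve_2&\text{for }B_r\text{ and }F_4,\\
\ve_1+\ve_2,\ 2\ve_1&\text{for }C_r,\\
2\alpha+\beta,\ 3\alpha+\beta,\ 3\alpha+2\beta&\text{for }G_2.
\end{array}
\]
By inspection, $\nu_1,\dots,\nu_m$ and their pairwise differences are long roots, and $(\nu_i,\nu_k)=1$ for $0\leq i<k\leq m$. For $1\leq k\leq m$ put
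\[
\delta_k=\nu_k-\nu_0,\qquad d_k=c(\nu_k)-c(\nu_0).
\]
Each $\delta_k$ is a short root, and $c(-\delta_k)=1-d_k$.

\section{Reduction algebras}\label{sec3}

We recall the facts that we need from \cite{KO1}, and introduce the free algebra in which the calculations take place.

\medskip\noindent{\bf 1.}
Let $\A\supset\U(\g)$ be an algebra with an $\ad\g$-invariant, locally finite subspace $V$ such that the multiplication $V\otimes\U(\g)\to\A$ is bijective. Put $\bar\A=\A\otimes_{\U(\h)}\Uh$. The reduction algebra of $\A$ is the space $\bar\A/(\n_-\bar\A+\bar\A\n_+)$ with the product $x\diamond y=xPy$, where $P$ is the extremal projector. As a right $\Uh$-module it is $V\otimes\Uh$. An element $x$ of weight $\mu$ satisfies
\begin{equation}\label{weight}
fx=x\,f[\mu],\qquad f\in\Uh.
\end{equation}
We write $\DR_N(\g)$ for the reduction algebra of $\U(\g)^{\otimes N}$ with the diagonal $\U(\g)$, so $\DR(\g)=\DR_2(\g)$.

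\medskip\noindent{\bf 2.}
Let $e,\alpha_i^\vee,f$ be an $\mathfrak{sl}_2$-triple for a simple root $\alpha_i$, and let $\sy_i=\exp(\ad e)\exp(-\ad f)\exp(\ad e)$. The formula
\begin{equation}\label{zh}
\q_i(x)=\sum_{k\geq0}\frac{(-1)^k}{k!}(\ad e)^k(\sy_ix)\,f^k\prod_{j=1}^k(\lambda_{\alpha_i}-j)^{-1},\qquad x\in\A,
\end{equation}
defines an automorphism of the reduction algebra, which acts on $\Uh$ by $\lambda\mapsto\sigma_i\lambda$. The $\q_i$ satisfy the braid relations \cite{Zh,KO1}. Products along reduced words are denoted by $\q_w$ and $\sy_w$.

For $v\in V$ the class $\q_{w_0}(\sy_{w_0}^{-1}v)$ has an $\n_+$-invariant representative in $\bar\A/\bar\A\n_+$ of the form
\begin{equation}\label{zprime}
v+\sum_j g_jv_jf_j,\qquad g_j\in\Uh,\quad v_j\in V,\quad f_j\in\n_-\U(\n_-),
\end{equation}
see \cite[Theorem 1 and Sections 4, 5]{KO1}.

\medskip\noindent{\bf 3.}
From now on $\A=\bigoplus_k\A_k$ is the smash product of the tensor algebra of $\g$ with $\U(\g)$. Thus $\A_k=\g^{\otimes k}\U(\g)$ and $\A_k\otimes_{\U(\g)}\A_l=\A_{k+l}$. Its reduction algebra is $\F=\bigoplus_k\F_k$, with $\F_k=\g^{\otimes k}\otimes\Uh$. We denote by $\tilde a\in\F_1$ the class of $a\in\g$, and put $z_\alpha=\tilde e_\alpha$. The letters $t,t'$ stand for elements of $\F_1[0]$; the shift $t[\mu]$ is applied to the coefficients of $t$ in the basis $\tilde h_i$. We omit the sign $\diamond$, so $\tilde a\tilde b$ is a product in $\F$, while $a\otimes b\in\F_2$ is the class of a tensor.

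The product of the classes of two weight tensors is their tensor product plus terms in which the second factor has a strictly higher weight. By this unitriangularity, $\F$ is freely generated over $\Uh$ by the $z_\alpha$ and $\tilde h_i$, subject only to \eqref{weight}. In particular,
\begin{equation}\label{dec}
\F_2[\gamma]=\bigoplus_{\nu}\F_1[\gamma-\nu]\,\F_1[\nu].
\end{equation}
Let $\pr_\nu$ be the projection onto the summand labelled by $\nu$.

A map $\varphi:\A_k\to\A_l$ of $\U(\g)$-bimodules induces a map $\F_k\to\F_l$ of $\Uh$-bimodules. Since \eqref{zh} and $P$ involve only the bimodule structure,
\begin{equation}\label{fun}
\q_i\varphi=\varphi\,\q_i,\qquad(\varphi\otimes\psi)(xy)=\varphi(x)\psi(y).
\end{equation}
This is the monoidal property of reduction, cf.\ \cite{KS}. It applies to all $\g$-homomorphisms between tensor powers of $\g$. The Lie bracket, the invariant form and the flip $a\otimes b\mapsto b\otimes a$ send the product $xy$ of $x,y\in\F_1$ to elements which we denote by
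\[
\br xy\in\F_1,\qquad\fo xy\in\Uh,\qquad\R(xy)\in\F_2 .
\]
By \eqref{fun} and the invariance of the form,
\begin{equation}\label{inv}
\fo{\br xy}{y'}=\fo x{\br y{y'}}.
\end{equation}
The inclusion $\g\to\U(\g)$ induces $\iota:\F_1\to\Uh$, with $\iota(z_\alpha)=0$ and $\iota(\tilde h)=h$. Finally, for $x,y$ of weights $\mu,\nu$ we put $\Phi(xy)=\pr_\mu\R(xy)$ if $(\mu,\nu)=0$, and $\Phi(xy)=0$ otherwise. The map $\Phi$ is a bimodule map and commutes with all $\q_w$.

The constructions of this section also apply when the tensor algebra of $\g$ is reduced with respect to the subalgebra $\lev_\delta=\h+\mathbb Ce_\delta+\mathbb Ce_{-\delta}$, $\delta>0$. In that case $\rho$ is replaced by $\delta/2$.

\section{Main results}

We first give formulas for $\q_w$, the form, the bracket and $\Phi$. The defining relations are written in these terms in Subsection~\ref{secrel}. All proofs are in Section~\ref{proofs}.

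\subsection{Braid group action}

For roots $\delta,\mu$ let $p$ be the largest integer with $\mu+p\delta\in\Delta\cup\{0\}$, and set
\[
u_\delta(\mu)=\prod_{j=1}^{p}\frac{(\lambda+\mu)_\delta+j}{\lambda_\delta-j}.
\]
Define an invertible right $\Uh$-linear operator $U_\delta$ on $\F_1$ by
\[
U_\delta z_\mu=z_\mu\,u_\delta(\mu),\qquad
U_\delta\tilde h=\tilde h+\tilde\delta\,\frac{(\delta^\vee,h)}{\lambda_\delta-1}.
\]

\begin{prop}\label{braid}
Let $w=\sigma_{i_1}\cdots\sigma_{i_k}$ be a reduced word and $\beta_j=\sigma_{i_1}\cdots\sigma_{i_{j-1}}\alpha_{i_j}$. Then
\[
\q_w(\tilde a)=U_w\,\widetilde{\sy_wa},\qquad\text{where}\quad U_w=U_{\beta_1}\cdots U_{\beta_k}.
\]
\end{prop}

\subsection{New variables}

Put $\bar a=U_{w_0}\tilde a$ for $a\in\g$, and for a root $\nu$ put
\[
\zb_\nu=\bar e_\nu=z_\nu\kappa_\nu,\qquad\kappa_\nu=\prod_{\delta>0}u_\delta(\nu),\qquad
\tau_\nu=-\br{z_{-\nu}}{\zb_\nu}\in\F_1[0].
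\]
When $\mu,\nu,\mu+\nu$ and $\delta$ are roots, define a rational function $n_\delta(\mu,\nu)$ of the single variable $\lambda_\delta$ by
\begin{equation}\label{ndelta}
[e_\mu,e_\nu]\,n_\delta(\mu,\nu)=\sum_{k=0}^3
\frac{\bigl[(\ad e_{-\delta})^ke_\mu,(\ad e_\delta)^ke_\nu\bigr]}{\prod_{j=1}^k\bigl(c(\nu+j\delta)-c(\nu)\bigr)}.
\end{equation}

\begin{prop}\label{data}
{\rm(a)} $\fo{\tilde a}{\bar b}=(a,b)$ for all $a,b\in\g$.

{\rm(b)} We have $\tau_{w\nu}=\q_w(\tau_\nu)$, and for the dominant roots
\[
\tau_\theta=\tilde\theta,\qquad
\tau_{\nu_0}=\tilde\theta-\sum_{k=1}^m(\tilde\nu_k-\tilde\nu_{k-1})\prod_{j=k}^m\frac{d_j}{d_j-1}.
\]

{\rm(c)} $\br t{z_\nu}=-\fo t{\tau_{-\nu}}z_\nu$ and $\br{z_\nu}t=-z_\nu\fo{\tau_\nu}t$.

{\rm(d)} The bracket $\br{z_\mu}{z_\nu}$ is zero if $\mu+\nu\notin\Delta\cup\{0\}$. If $\mu+\nu\in\Delta$, then
\[
\br{z_\mu}{z_\nu}=\widetilde{[e_\mu,e_\nu]}\prod_{\delta>0}n_\delta(\mu,\nu).
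\]

{\rm(e)} The bracket is symmetric on $\F_1[0]$, and
\begin{gather*}
\br t{\tau_{-\theta}}=-\fo t{\tau_{-\theta}}(\tau_\theta+\tau_{-\theta})
+\sum_{\eta\in\Delta:\,(\eta,\theta)=1}\fo t{\tau_{-\theta}-\tau_{-\eta}}\,\omega_\eta[-\theta],\\
\text{where}\quad\omega_\eta=\frac{\tau_\theta-\tau_{\theta-\eta}}{c(\theta-\eta)-c(\theta)}\cdot\frac{\kappa_\eta[\theta-\eta]}{\kappa_{\theta-\eta}}.
\end{gather*}
\end{prop}

Applying $\q_w$ to (e) gives $\br t{\tau_\gamma}$ for every long root $\gamma$. In the simply laced case nothing more is needed below. In general we use the identity
\[
\widetilde{\sigma_ih}=\q_i(\tilde h)\,\frac{\lambda_{\alpha_i}-1}{\lambda_{\alpha_i}}+\tilde h\,\frac1{\lambda_{\alpha_i}},
\]
which follows from Proposition~\ref{braid}. Starting from $\tilde\theta=\tau_\theta$, in at most $r-1$ steps it expresses a basis of $\h$ through the $\tau_\gamma$ with $\gamma$ long. So (e) gives the bracket on all of $\F_1[0]$.

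It suffices to describe $\Phi$ on one pair of weights in each $W$-orbit. Put
\[
\xi_k=\frac1{d_k}\Bigl(\delta_k-\sum_{i<k}\frac{\delta_i}{d_i}\prod_{i<j<k}\frac{d_j-1}{d_j}\Bigr)\in\h\otimes\Uh,
\]
and let $\xi'_k$ be obtained from $\xi_k$ by replacing every $d_j$ with $1-d_j$.

\begin{prop}\label{flip}
Let $\nu\in\Delta$, $a\in\g[\mu]$ and $(\mu,\nu)=0$.

{\rm(a)} If $\nu=\theta$ or $\mu=-\theta$, then $\Phi(\tilde az_\nu)=z_\nu\tilde a$.

{\rm(b)} If $\nu=\nu_0$ and $\mu=0$, then
$\Phi(\tilde az_\nu)=z_\nu\bigl(\tilde a+\sum_{k=1}^m\tilde\xi'_k\,(\xi_k,a)\bigr)$.

{\rm(c)} If $\nu=\nu_0$ and $\mu$ is a short root, antidominant for the stabilizer of $\nu$ in $W$, then
\[
\Phi(z_\mu z_\nu)=z_\nu z_\mu\Bigl(1+\sum_{k:\,\mu-\delta_k\in\Delta}\frac1{d_k(1-d_k)}\Bigr).
\]
\end{prop}

\subsection{Defining relations}\label{secrel}

The assignment $a\mapsto a\otimes1-1\otimes a$ extends to a homomorphism $\A\to\U(\g)\otimes\U(\g)$, and so to $\F\to\DR(\g)$. We keep the same symbols for the images of the generators; for $\g=\mathfrak{sl}_n$ these are the generators of \cite{KO3}.

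Below, \emph{division is always on the right}, and $\eta$ runs over roots. A prime on a sum means that the term with zero denominator, if there is one, is omitted.

\medskip\noindent{\bf 1.}
Let $\mu,\nu$ be roots with $\gamma=\mu+\nu\neq0$. Put $\zeta=\br{z_\mu}{z_\nu}$ and $D(\eta)=c(\nu)+c(\eta)-c(\gamma)$. Then
\begin{align}
z_\mu z_\nu={}&\Phi(z_\mu z_\nu)+\frac{z_\mu\fo{\tau_\mu}{\tau_{-\nu}}z_\nu}{D(\nu)}
+\sideset{}{'}\sum_{\mu+\eta,\,\nu-\eta\in\Delta}\frac{\br{z_\mu}{\zb_\eta}\,\br{z_{-\eta}}{z_\nu}}{D(\nu-\eta)}\notag\\
&+\frac{(\tau_{-\gamma}-\tau_{-\mu})\,\zeta}{c(\nu)}+\frac{\zeta\,(\tau_\gamma-\tau_\nu)}{c(\nu)-c(\gamma)}
-\sideset{}{'}\sum_{\gamma-\eta\in\Delta}\frac{\br\zeta{\zb_{-\eta}}\,z_\eta}{D(\eta)}.\label{R1}
\end{align}
The second line is present only if $\gamma$ is a root.

\medskip\noindent{\bf 2.}
For a root $\gamma$ and $t=\tilde h_1,\dots,\tilde h_r$,
\begin{equation}\label{R2}
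tz_\gamma=\Phi(tz_\gamma)-\frac{\bigl(\br t{\tau_{-\gamma}}+\fo t{\tau_{-\gamma}}\tau_{-\gamma}\bigr)z_\gamma}{c(\gamma)}
+\sum_{\gamma-\eta\in\Delta}\frac{\fo t{\tau_{-\gamma}-\tau_{-\eta}}\,\zb_\eta\,\br{z_{-\eta}}{z_\gamma}}{c(\gamma-\eta)}.
\end{equation}

\medskip\noindent{\bf 3.}
For a root $\nu$,
\begin{align}
z_{-\nu}\zb_\nu={}&-\iota(\tau_\nu)+\frac{\tau_\nu^2+\sum_i\br{\tau_\nu}{\bar h_i}\,\tilde h_i}{c(\nu)}
+\frac{z_{-\nu}\fo{\tau_{-\nu}}{\tau_{-\nu}}\zb_\nu}{2c(\nu)}\notag\\
&+\sum_{\nu-\eta\in\Delta}\frac{\br{z_{-\nu}}{\zb_\eta}\,\br{z_{-\eta}}{\zb_\nu}}{c(\nu)+c(\nu-\eta)}
-\sum_{\eta}\frac{\fo{\tau_\nu}{\tau_\eta}\,\zb_{-\eta}z_\eta}{c(\nu)+c(\eta)}.\label{R3}
\end{align}

\medskip\noindent{\bf 4.}
The last family was found for all $\g$ already in \cite{KO3}:
\begin{equation}\label{R4}
\tilde h_i\tilde h_j=\tilde h_j\tilde h_i .
\end{equation}

\medskip\noindent{\bf Main statement.}
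Let $\mathfrak R$ be the system \eqref{R1}--\eqref{R4}, with the values given by Propositions \ref{braid}--\ref{flip}.

\begin{theorem}\label{main}
Let $\g$ be any complex simple Lie algebra. After like monomials are collected, all coefficients of $\mathfrak R$ lie in $\Uh$. The relations $\mathfrak R$ and \eqref{weight} are defining relations of $\DR(\g)$ over $\Uh$. Every relation of degree at most two in $\DR(\g)$, in particular every ordering relation, is a $\Uh$-linear combination of relations from $\mathfrak R$.
\end{theorem}

\subsection{Several factors}

Each of \eqref{R1}--\eqref{R3} has a product $xy$ on the left. We shall see that the quadratic part of its right hand side is $\R(xy)$.

For $1\leq p\leq N-1$ let $x\mapsto x^{(p)}$ be the map $\F_1\to\DR_N(\g)$ induced by the $p$-th copy of $\g$. For $v=\sum xy\in\F_2$ put $v^{(p,q)}=\sum x^{(p)}y^{(q)}$.

\begin{theorem}\label{many}
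The algebra $\DR_N(\g)$ is generated over $\Uh$ by $z_\alpha^{(p)}$ and $\tilde h_i^{(p)}$. Its defining relations are \eqref{weight} and, for $1\leq p,q\leq N-1$,
\[
x^{(p)}y^{(q)}=\R(xy)^{(q,p)}+\delta_{pq}\br xy^{(p)},\qquad
[\tilde h_i^{(p)},\tilde h_j^{(q)}]+[\tilde h_i^{(q)},\tilde h_j^{(p)}]=0,
\]
where $xy$ runs over the left hand sides of \eqref{R1}--\eqref{R3}.
\end{theorem}

\section{Proofs}\label{proofs}

\subsection{The ABRR equation}

We derive the equation of \cite{ABRR,K} in our conventions. The Casimir element of $\U(\g)$ is
$C=(\lambda,\lambda)-(\rho,\rho)+2\sum_{\delta>0}e_{-\delta}e_\delta$. It is central, so $\chi=\frac12[C,\cdot\,]$ is a bimodule endomorphism of $\A_1$. For $b\in\g[\nu]$,
\[
\chi(b)\equiv b\,c(\nu)+\sum_{\delta>0}e_{-\delta}\cdot[e_\delta,b]\pmod{\A\n_+}.
\]
Hence $\chi$ acts on $\F_1[\nu]$ as the right multiplication by $c(\nu)$. Put $X=1\otimes\chi$. Moving $e_{-\delta}$ to the left gives the first of the following formulas, and \eqref{fun} gives the second:
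\begin{equation}\label{X}
X(a\otimes b)=(a\otimes b)\,c(\nu)-\sum_{\delta>0}T_\delta(a\otimes b),\qquad
X(\tilde a\tilde b)=\tilde a\tilde b\,c(\nu).
\end{equation}
Thus \eqref{dec} is the eigenspace decomposition of $X$.

For $a\in\g[\mu]$ write $\tilde a\tilde b=\sum_{\eta\geq0}J_\eta$, where $J_\eta\in\g[\mu-\eta]\otimes\g[\nu+\eta]\otimes\Uh$. Then
\begin{equation}\label{J}
J_0=a\otimes b,\qquad J_\eta\,\bigl(c(\nu+\eta)-c(\nu)\bigr)=\sum_{\delta>0}T_\delta J_{\eta-\delta}.
\end{equation}
In particular, $\tilde a\tilde b=a\otimes b$ if $\nu=\theta$ or $\mu=-\theta$. For $h,h'\in\h$ the tensor $T_\delta(h\otimes h')$ is unchanged when $h$ and $h'$ are interchanged, so
\begin{equation}\label{hh}
\tilde h\tilde h'-\tilde h'\tilde h=h\otimes h'-h'\otimes h.
\end{equation}

\subsection{Braid group action}

\begin{proof}[Proof of Proposition \ref{braid}]
The rank one calculation is known, see \cite[Section 5.2]{KO3}. Let $\alpha=\alpha_i$. Let $Y\in\g$ have $\alpha^\vee$-weight $l$ and lie in an irreducible $\mathfrak{sl}_2$-submodule of highest weight $l+2p$. Move the factors $f$ in \eqref{zh} to the left. By the Chu--Vandermonde formula,
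\[
\q_i(\sy_i^{-1}Y)=\tilde Y\sum_{k\geq0}\frac{(-p)_k\,(p+l+1)_k}{k!\,(1-\lambda_\alpha)_k}
=\tilde Y\prod_{j=1}^p\frac{\lambda_\alpha+l+j}{\lambda_\alpha-j},
\]
where $(\cdot)_k$ is the rising factorial. This applies to root vectors, to $\alpha^\vee$ and to elements of $\h$ orthogonal to $\alpha$. So $\q_i=U_\alpha\hat\sigma_i$ on $\F_1$, where $\hat\sigma_i$ acts by $\sy_i$ on $\g$ and by $\sigma_i$ on $\lambda$. It remains to multiply these formulas, using $\hat\sigma_iU_\delta=U_{\sigma_i\delta}\hat\sigma_i$.
\end{proof}

\subsection{The form, the bracket and the map $\Phi$}

\begin{proof}[Proof of Proposition \ref{data}{\rm(a)--(d)}]
(a) By Proposition~\ref{braid}, $\bar b$ has a representative \eqref{zprime} with $v=b$, and $P$ fixes it. So $\tilde a\bar b$ is the class of $a\,(b+\sum g_jv_jf_j)$. The form sends this element to $(a,b)$ modulo $\n_-\bar\A$.

(b) By (a), $\tau_\nu=-\br xy/\fo xy$ for any generators $x$ of $\F_1[-\nu]$ and $y$ of $\F_1[\nu]$. Hence $\q_w\tau_\nu=\tau_{w\nu}$. The equality $z_{-\theta}z_\theta=e_{-\theta}\otimes e_\theta$ gives $\tau_\theta=\tilde\theta$. By \eqref{J} and \eqref{one},
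\[
z_{-\nu_0}z_{\nu_0}=\sum_{k=0}^m(e_{-\nu_k}\otimes e_{\nu_k})\,x_k,\qquad x_0=1,\quad d_kx_k=-\sum_{i<k}x_i\quad(k\geq1).
\]
Therefore $x_0+\dots+x_k=S_k$, where $S_k=\prod_{j=1}^k(1-d_j^{-1})$, and $\tau_{\nu_0}=\sum_k\tilde\nu_kx_k/S_m$. Summation by parts gives the stated formula.

(c) Write $\br t{z_\nu}=fz_\nu$. By (a) and \eqref{inv},
$f=\fo{\br t{z_\nu}}{\zb_{-\nu}}=-\fo t{\tau_{-\nu}}$.
Likewise $\br{\zb_\nu}t=\zb_\nu f'$ with $f'=\fo{z_{-\nu}}{\br{\zb_\nu}t}=-\fo{\tau_\nu}t$.

(d) The first claim holds for weight reasons. Let $\gamma=\mu+\nu$ be a root, and write
$\br{z_\mu}{z_\nu}=\widetilde{[e_\mu,e_\nu]}\,n(\mu,\nu)$. By \eqref{J} for $\lev_\delta$, the same coefficient for the reduction with respect to $\lev_\delta$ is $n_\delta(\mu,\nu)$. It tends to $1$ at infinity, so it is nonzero.

Let $\alpha=\alpha_i$. Applying $\q_i$ to the bracket of generators of weights $\sigma_i\mu$, $\sigma_i\nu$, we find
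\[
n(\mu,\nu)\;u_\alpha(\mu)[\nu]\;u_\alpha(\nu)=u_\alpha(\gamma)\;\q_i\bigl(n(\sigma_i\mu,\sigma_i\nu)\bigr).
\]
The reduction with respect to $\lev_\alpha$ gives the same identity with $n_\alpha$ in place of $n$. Also $\q_i\bigl(n_\delta(\sigma_i\mu,\sigma_i\nu)\bigr)=n_{\sigma_i\delta}(\mu,\nu)$ by \eqref{ndelta}, and $\sigma_i$ permutes the positive roots other than $\alpha$. So it is enough to prove $n=\prod_{\delta>0}n_\delta$ for one pair $(\mu,\nu)$ in each $W$-orbit.

If $\nu$ or $\mu$ is long, take $\nu=\theta$ or $\mu=-\theta$. Both sides equal $1$.

If $\gamma$ is long, take $\gamma=\theta$. By \eqref{inv} and (a),
\[
\fo{z_{-\theta}}{\br{z_\mu}{\zb_\nu}}=\fo{\widetilde{[e_{-\theta},e_\mu]}}{\zb_\nu}=(e_{-\theta},[e_\mu,e_\nu]),
\]
that is,
\begin{equation}\label{top}
n(\mu,\nu)=\kappa_\nu^{-1}\qquad\text{if}\quad\mu+\nu=\theta.
\end{equation}
The vectors $e_\theta$ and $e_{-\theta}$ are highest and lowest for each $\lev_\delta$ as well. The same argument thus gives $n_\delta(\mu,\nu)=u_\delta(\nu)^{-1}$, as required.

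If $\mu,\nu,\gamma$ are all short, the type is $C_r$, $F_4$ or $G_2$. Take $\nu=\nu_0$ and $\mu$ antidominant for the stabilizer of $\nu$. A term $J_\eta$ with $\eta\neq0$ can be nonzero only if $\eta=\delta_k$ and $\mu-\delta_k\in\Delta\cup\{0\}$. For $C_r$ and $F_4$ the roots $\delta_k$ are orthogonal to $\nu$, so $(\mu,\delta_k)\leq0$. Moreover $(\mu,\nu)=-\frac12$ and $(\mu,\nu_k)\in\mathbb Z$, so $(\mu,\delta_k)\leq-\frac12$. Then $\mu-\delta_k$ has square length at least $3$, and both sides equal $1$. For $G_2$ we have $\mu=-\alpha-\beta$, and only $\eta=\delta_1=\alpha$ contributes. Both sides equal $n_\alpha(\mu,\nu)$.
\end{proof}

Part (e) is proved at the end of Subsection~\ref{deriv} and is not used before that.

\begin{proof}[Proof of Proposition \ref{flip}]
By unitriangularity, $\pr_\mu(e_\nu\otimes b)=z_\nu\tilde b$ for $b\in\g[\mu]$, and $\pr_\mu$ kills every tensor whose second weight is not $\leq\mu$. So $\Phi(\tilde az_\nu)=z_\nu\tilde a$ whenever $\tilde az_\nu=a\otimes e_\nu$. This proves (a). It also proves (c) for $C_r$, where $\mu$ is $-\delta_1$ or $-\ve_3-\ve_4$, and $\mu-\delta_1\notin\Delta\cup\{0\}$. There are no orthogonal short roots in $G_2$. So in (c) it remains to treat $B_r$ and $F_4$, where $\mu=-\delta_m$.

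Put $v_k=y_k\otimes[e_{\delta_k},e_\nu]$, where
\[
y_k=e_{-\delta_k},\ \ 1\leq k\leq m,\ \text{ in (b)};\qquad
y_k=[e_{-\delta_k},e_\mu],\ \ 1\leq k<m,\ \text{ in (c)}.
\]
Let $i\neq k$ be in this range and $\delta=\delta_k-\delta_i$. The root $\delta$ is long and orthogonal to $\nu$, and in (c) also to $\mu$. So $e_{\pm\delta}$ commutes with $e_\nu$, and in (c) with $e_\mu$. Since $(\delta_k,\delta)=1$, formula \eqref{one} gives $T_\delta v_i=-v_k$. Taking $a=e_\mu$ in (c), we get from \eqref{J}
\[
\tilde az_\nu=a\otimes e_\nu+\sum_kv_kx_k,\qquad
d_kx_k+\sum_{i<k}x_i=\begin{cases}(\delta_k,a)&\text{in (b)},\\1&\text{in (c)}.\end{cases}
\]
The solution is $x_k=(\xi_k,a)$ in (b) and $x_k=S_{k-1}/d_k$ in (c).

Write $\pr_\mu\R v_k=z_\nu x'_k$ with $x'_k\in\F_1[\mu]$. Apply $\pr_\mu$ to the first formula \eqref{X} for the tensor $\R v_k$. The operator $X$ acts on the image of $\pr_\mu$ by $c(\mu)$, and $c(\mu-\delta_k)-c(\mu)=1-d_k$. Hence
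\[
z_\nu x'_k\,(1-d_k)=\sum_{\delta>0}\pr_\mu T_\delta\R v_k .
\]
Only $\delta=\nu_k-\nu_i$ with $0\leq i<k$ contribute. For $i\geq1$ we have $T_\delta\R v_k=\R T_{-\delta}v_k=-\R v_i$. For $i=0$, formula \eqref{one} shows that $T_\delta\R v_k$ is $e_\nu\otimes\delta_k$ in (b) and $e_\nu\otimes e_\mu$ in (c). Thus
\[
x'_k(1-d_k)+\sum_{i<k}x'_i=\begin{cases}\tilde\delta_k&\text{in (b)},\\z_\mu&\text{in (c)}.\end{cases}
\]
The solution is $x'_k=\tilde\xi'_k$ in (b) and $x'_k=z_\mu S_{k-1}^{-1}(1-d_k)^{-1}$ in (c). Both formulas now follow from $\Phi(\tilde az_\nu)=z_\nu(\tilde a+\sum_kx'_kx_k)$.
\end{proof}

\subsection{Derivation of relations}\label{deriv}

Let $a_k$, $a^k$ be dual bases of $\g$. Define $\g$-homomorphisms
\begin{gather*}
\nabla a=\sum_k[a,a_k]\otimes a^k=\sum_ka_k\otimes[a^k,a],\\
\HH(a\otimes b)=\sum_k[a,a_k]\otimes[a^k,b],\qquad\II(a\otimes b)=\nabla[a,b].
\end{gather*}
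The scalar products of $\HH(a\otimes b)$, $\R\HH(a\otimes b)$ and $\II(a\otimes b)$ with $a'\otimes b'$ are
$([a',a],[b,b'])$, $([b',a],[b,a'])$ and $([a,b],[b',a'])$. So the Jacobi identity says that
\begin{equation}\label{jac}
\R\HH=\HH-\II .
\end{equation}

\begin{lem}\label{key}
Let $x\in\F_1[\mu]$, $y\in\F_1[\nu]$ and $\gamma=\mu+\nu$. For every $\nu'$,
\[
\bigl(\pr_{\nu'}\R(xy)\bigr)\bigl(c(\nu)+c(\nu')-c(\gamma)\bigr)=\pr_{\nu'}(\HH-\II)(xy).
\]
The scalar factor on the left is zero exactly when $\nu'=\mu$ and $(\mu,\nu)=0$.
\end{lem}

\begin{proof}
Let $a,b$ have any weights $\mu_1,\nu_1$ with sum $\gamma$. Then $c(\mu_1)+c(\nu_1)=c(\gamma)-(\mu_1,\nu_1)$, and
\[
\HH(a\otimes b)=-(\mu_1,\nu_1)\,a\otimes b-\sum_{\delta\in\Delta}T_\delta(a\otimes b).
\]
The first formula \eqref{X} therefore gives $X+\R X\R-c(\gamma)=\HH$ on $\F_2[\gamma]$, with $c(\gamma)$ acting on the right. Multiply by $\R$ and use \eqref{jac}:
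\[
\R X+X\R-\R\,c(\gamma)=\HH-\II.
\]
Now apply this to $xy$ and use the second formula \eqref{X}. The scalar factor has linear part $(\lambda,\nu'-\mu)$, and for $\nu'=\mu$ it equals $-(\mu,\nu)$.
\end{proof}

The module $\F_2$ is free over $\Uh$, so the lemma gives
\begin{equation}\label{R}
\R(xy)=\Phi(xy)+\sideset{}{'}\sum_{\nu'}\frac{\pr_{\nu'}(\HH-\II)(xy)}{c(\nu)+c(\nu')-c(\gamma)},
\end{equation}
and each quotient belongs to $\F_2$.

We compute $\HH$ and $\nabla$ on $\F$. Write the invariant tensor $\sum_ka_k\otimes a^k\in\F_2$ as $\sum_k\bar a_ky_k$. Multiply it by $\tilde a$ on the left and apply the form to the first two factors. By \eqref{fun} and Proposition~\ref{data}(a) we get $\tilde a=\sum_k(a,a_k)y_k$, so $y_k=\tilde a^k$. Using \eqref{fun} again,
\[
\HH(xy)=\sum_k\br x{\bar a_k}\,\br{\tilde a^k}y,\qquad
\nabla y=\sum_k\br y{\bar a_k}\,\tilde a^k=\sum_k\bar a_k\,\br{\tilde a^k}y.
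\]
Take the basis $\{e_\eta,h_i\}$. By Proposition~\ref{data}(a), $\sum_i\bar h_i\fo{\tilde h_i}t=t=\sum_i\fo t{\bar h_i}\tilde h_i$. Combined with Proposition~\ref{data}(c), this gives, for roots $\nu,\gamma$ and $y\in\F_1[\nu]$, $\zeta\in\F_1[\gamma]$,
\begin{align}
\HH(xy)&=\sum_\eta\br x{\zb_\eta}\,\br{z_{-\eta}}y-\br x{\tau_{-\nu}}\,y,\label{H}\\
\nabla\zeta+\tau_{-\gamma}\zeta+\zeta\tau_\gamma&=\sum_{\gamma-\eta\in\Delta}\br\zeta{\zb_{-\eta}}\,z_\eta
=\sum_{\gamma-\eta\in\Delta}\zb_\eta\,\br{z_{-\eta}}\zeta,\label{Nz}\\
\nabla t&=\sum_i\br t{\bar h_i}\,\tilde h_i-\sum_\eta\fo t{\tau_\eta}\,\zb_{-\eta}z_\eta.\label{Nt}
\end{align}
We substitute these expressions into \eqref{R}.

\medskip\noindent{\bf 1.}
Let $xy=z_\mu z_\nu$ with $\gamma\neq0$. The last term of \eqref{H} is $z_\mu\fo{\tau_\mu}{\tau_{-\nu}}z_\nu$. The terms with $\eta=-\mu$ and $\eta=\nu$ are $-\tau_{-\mu}\zeta$ and $-\zeta\tau_\nu$, and $\II(xy)=\nabla\zeta$. By \eqref{Nz}, $\R(xy)$ is the right hand side of \eqref{R1}.

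\medskip\noindent{\bf 2.}
Let $xy=tz_\gamma$. Here $\II(xy)=-\fo t{\tau_{-\gamma}}\nabla z_\gamma$. The term with $\eta=\gamma$ in \eqref{H} is
\begin{equation}\label{H0}
\pr_0\HH(tz_\gamma)=\fo t{\tau_{-\gamma}}\,z_\gamma\tau_\gamma ,
\end{equation}
and it cancels in $\HH-\II$. With $L=\br t{\tau_{-\gamma}}+\fo t{\tau_{-\gamma}}\tau_{-\gamma}$ we are left with
\begin{equation}\label{K}
(\HH-\II)(tz_\gamma)=-Lz_\gamma+\sum_{\gamma-\eta\in\Delta}\fo t{\tau_{-\gamma}-\tau_{-\eta}}\,\zb_\eta\,\br{z_{-\eta}}{z_\gamma}.
\end{equation}
So $\R(xy)$ is the right hand side of \eqref{R2}.

\medskip\noindent{\bf 3.}
Let $xy=z_{-\nu}\zb_\nu$. The term with $\eta=\nu$ in \eqref{H} is $\tau_\nu^2$, and $\II(xy)=-\nabla\tau_\nu$. By \eqref{Nt}, $\R(xy)-\iota(\tau_\nu)$ is the right hand side of \eqref{R3}.

\medskip
Thus each of \eqref{R1}--\eqref{R3} has the form
\begin{equation}\label{form}
xy=\R(xy)+\iota\br xy ,
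\end{equation}
and its collected coefficients lie in $\Uh$.

\begin{proof}[Proof of Proposition \ref{data}{\rm(e)}]
The symmetry follows from \eqref{hh}. By \eqref{jac}, $\R(\HH-\II)=\HH$. Hence, for $\gamma=\theta$, the map $\pr_0\R$ sends \eqref{K} to \eqref{H0}. We compute it term by term.

Proposition~\ref{flip}(a) gives $\pr_0\R(Lz_\theta)=z_\theta L[\theta]$. The condition $\theta-\eta\in\Delta$ means $(\eta,\theta)=1$. For such $\eta$ we have $[e_\eta,[e_{-\eta},e_\theta]]=e_\theta$, so by \eqref{top}
\[
\br{\zb_\eta}{\br{z_{-\eta}}{z_\theta}}=z_\theta\,\kappa_\eta[\theta-\eta]\,\kappa_{\theta-\eta}^{-1}.
\]
Paragraph 1 now gives $\pr_0\R\bigl(\zb_\eta\br{z_{-\eta}}{z_\theta}\bigr)=z_\theta\omega_\eta$. Therefore
\[
-z_\theta L[\theta]+\sum_{(\eta,\theta)=1}\fo t{\tau_{-\theta}-\tau_{-\eta}}\,z_\theta\omega_\eta=\fo t{\tau_{-\theta}}\,z_\theta\tau_\theta .
\]
Move the coefficients to the right of $z_\theta$, cancel $z_\theta$ and shift by $-\theta$. Since $\tau_\theta=\tilde\theta$ is unchanged by shifts, this is (e).
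\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{many}}

Let $M=\sum_{\nu\in\Delta}\F_1\,\F_1[\nu]$. This is the $\Uh$-span of the left hand sides of \eqref{R1}--\eqref{R3}. Let $\Lambda$ be the $\Uh$-span of the elements \eqref{hh}.

\begin{lem}\label{span}
$\F_2=M+\R M+\Lambda$.
\end{lem}

\begin{proof}
By unitriangularity, $M$ contains $a\otimes e_\nu$ for all $a\in\g$ and $\nu>0$. Hence $M+\R M$ contains every tensor of weight vectors in which one of the weights is a positive root. In particular it contains $\F_2[\gamma]$ for dominant $\gamma\neq0$. It is stable under all $\q_w$, so it contains $\F_2[\gamma]$ for all $\gamma\neq0$.

In weight zero, $M+\R M$ contains all $e_\beta\otimes e_{-\beta}$. Let $\alpha>0$. Modulo these tensors, \eqref{J} gives
\[
z_\alpha z_{-\alpha}\,c(-\alpha)\equiv\alpha\otimes\alpha+\sum_{0<\beta<\alpha}(\beta\otimes\beta)\,x_\beta,\qquad x_\beta\in\Uh.
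\]
By induction $M+\R M$ contains all $\alpha\otimes\alpha$. These span the symmetric square of $\h$, because the sum of the simple roots along any path in the Dynkin diagram is a root. The exterior square is $\Lambda$.
\end{proof}

The homomorphism $\A\to\U(\g)\otimes\U(\g)$ is onto. Its kernel is generated by the image of the bimodule map
\[
\varrho:\A_2\to\A_2\oplus\A_0,\qquad a\otimes b\mapsto a\otimes b-b\otimes a-[a,b],
\]
since these are the commutation relations of $\g\oplus\g$ which do not already hold in $\A$. In other words, the kernel is the sum of the images of the maps $1\otimes\varrho\otimes1$. Localization and passage to double cosets are right exact. By \eqref{fun}, $\DR(\g)$ is therefore the quotient of $\F$ by the ideal generated by $\varrho(\F_2)$.

We have $\varrho\R=-\varrho$, so Lemma~\ref{span} gives $\varrho(\F_2)=\varrho(M)+\varrho(\Lambda)$. By \eqref{form}, $\varrho(M)$ is spanned by the relations \eqref{R1}--\eqref{R3}. On $\Lambda$ the map $\varrho$ is multiplication by $2$, which gives \eqref{R4}. So $\mathfrak R$ spans $\varrho(\F_2)$ and is a defining system.

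The quotient of $\F_0+\F_1+\F_2$ by $\varrho(\F_2)$ is spanned by the symmetric tensors of degree at most two. By the PBW theorem, a basis of these remains linearly independent over $\Uh$ in $\DR(\g)$. Hence $\varrho(\F_2)$ contains every relation of degree at most two. Theorem~\ref{main} is proved.

For Theorem~\ref{many}, replace the tensor algebra of $\g$ in $\A$ by that of $\g^{\oplus(N-1)}$. The same argument shows that the ideal of relations of $\DR_N(\g)$ is generated by the images of the maps
\[
\varrho^{pq}(xy)=(xy)^{(p,q)}-\R(xy)^{(q,p)}-\delta_{pq}\br xy^{(p)}
\]
defined on $\F_2$. Since $\varrho^{pq}\R=-\varrho^{qp}$, Lemma~\ref{span} allows us to restrict these maps to $M$ and $\Lambda$. The two restrictions give the two families of relations in the theorem.\hfill$\square$

\section{Examples: types $ADE$, $G_2$ and $\mathfrak{sl}_2$}

\noindent{\bf 1. Simply laced algebras.}
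For roots $\mu,\nu$ let $\Delta(\mu,\nu)$ be the set of positive roots $\delta$ with $(\mu,\delta)>0>(\nu,\delta)$. The sum \eqref{ndelta} has two terms for these $\delta$ and one term for the other positive roots. We obtain
\[
\kappa_\nu=\prod_{\delta>0:\,(\nu,\delta)<0}\frac{\lambda_\delta}{(\lambda+\nu)_\delta},\qquad
\br{z_\mu}{z_\nu}=\widetilde{[e_\mu,e_\nu]}\prod_{\delta\in\Delta(\mu,\nu)}\frac{(\lambda+\nu)_\delta}{(\lambda+\nu)_\delta+1}\quad(\mu+\nu\in\Delta).
\]
For orthogonal roots,
\[
\Phi(z_\mu z_\nu)=z_\nu z_\mu\prod_{\delta\in\Delta(\mu,\nu)}\bigl(1-\lambda_\delta^{-2}\bigr).
\]
Indeed, this holds for $\nu=\theta$, and by Proposition~\ref{braid} it is preserved by each $\q_i$. If $\gamma=w\theta$, then $\tau_\gamma=U_w\tilde\gamma$.

\medskip\noindent{\bf 2. The algebra $G_2$.}
Here $d_1=(\lambda_\alpha+2)/3$ and $d_2=(\lambda_{\alpha+\beta}+2)/3$. The brackets which involve only short roots are the images under the $\q_w$ of
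\begin{gather*}
\tau_{2\alpha+\beta}=3\tilde\alpha+2\tilde\beta-\Bigl(\tilde\beta+\tilde\alpha\,\frac{\lambda_\alpha+2}{\lambda_\alpha-1}\Bigr)\frac{\lambda_{\alpha+\beta}+2}{\lambda_{\alpha+\beta}-1},\\
\br{z_{-\alpha-\beta}}{z_{2\alpha+\beta}}=\widetilde{[e_{-\alpha-\beta},e_{2\alpha+\beta}]}\;\frac{\lambda_\alpha-1}{\lambda_\alpha+2}.
\end{gather*}

\medskip\noindent{\bf 3. The algebra $\mathfrak{sl}_2$.}
Put $z_\pm=z_{\pm\alpha}$, $t=\tilde\alpha$ and $h=\lambda_\alpha-1$. Proposition~\ref{data} gives
\[
\tau_\alpha=t,\quad\tau_{-\alpha}=-t\,\frac{h+2}h,\quad\zb_-=z_-\frac{h+1}{h-1},\quad
\fo tt=\frac{2h}{h+2},\quad\br tt=t\,\frac4{h+2}.
\]
For the positive root, \eqref{R2} and \eqref{R3} become
\[
tz_+=z_+t-tz_+\frac2{h+2},\qquad
z_-z_+=-h+t^2\,\frac1h+z_+z_-+z_-z_+\frac2{(h+1)(h+2)}.
\]
Equivalently,
\[
z_+t=tz_+\frac{h+4}{h+2},\qquad z_+z_-=h-t^2\,\frac1h+z_-z_+\frac{h(h+3)}{(h+1)(h+2)},
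\]
in agreement with \cite[Section 6]{KO3}.

\begin{thebibliography}{99}\small
\bibitem{ABRR} Arnaudon D., Buffenoir E., Ragoucy E., Roche Ph., Universal solutions of quantum dynamical Yang--Baxter equations, \emph{Lett. Math. Phys.} {\bf 44} (1998), 201--214.
\bibitem{AST} Asherova R.M., Smirnov Yu.F., Tolstoy V.N., Description of a certain class of projection operators for complex semi-simple Lie algebras, \emph{Mat. Zametki} {\bf 26} (1979), 15--25.
\bibitem{B} Baker D., Reduction algebras involving symplectic Lie algebras, arXiv:2609.27116.
\bibitem{EV} Etingof P., Varchenko A., Exchange dynamical quantum groups, \emph{Comm. Math. Phys.} {\bf 205} (1999), 19--52.
\bibitem{HW} Hartwig J.T., Williams II D.A., Diagonal reduction algebra for $\mathfrak{osp}(1|2)$, \emph{Theoret. and Math. Phys.} {\bf 210} (2022), 155--171.
\bibitem{KS} Kalmykov A., Safronov P., A categorical approach to dynamical quantum groups, arXiv:2008.09081.
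\bibitem{K} Khoroshkin S., Extremal projector and dynamical twist, \emph{Theoret. and Math. Phys.} {\bf 139} (2004), 582--597.
\bibitem{KO1} Khoroshkin S., Ogievetsky O., Mickelsson algebras and Zhelobenko operators, \emph{J. Algebra} {\bf 319} (2008), 2113--2165, arXiv:math/0606259.
\bibitem{KO2} Khoroshkin S., Ogievetsky O., Diagonal reduction algebras of $\gl$ type, \emph{Funct. Anal. Appl.} {\bf 44} (2010), 182--198, arXiv:0912.4055.
\bibitem{KO3} Khoroshkin S., Ogievetsky O., Structure constants of diagonal reduction algebras of $\gl$ type, \emph{SIGMA} {\bf 7} (2011), 064, arXiv:1101.2647.
\bibitem{KO4} Khoroshkin S., Ogievetsky O., Diagonal reduction algebra and the reflection equation, \emph{Israel J. Math.} {\bf 221} (2017), 705--729, arXiv:1510.05258.
\bibitem{N} Nazarov M., Young's orthogonal form for Brauer's centralizer algebra, \emph{J. Algebra} {\bf 182} (1996), 664--693.
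\bibitem{OV} Okounkov A., Vershik A., A new approach to representation theory of symmetric groups, \emph{Selecta Math. (N.S.)} {\bf 2} (1996), 581--605.
\bibitem{Zh} Zhelobenko D.P., \emph{Representations of reductive Lie algebras}, Nauka, Moscow, 1994.
\end{thebibliography}

\end{document}
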